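\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark*}{Remark}

\title{The Best Budget Distribution for Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubinstein and Zhao proved that when the cardinality constraint in monotone submodular maximization is random, greedy is asymptotically optimal among efficient algorithms, whatever the distribution. They asked how large the optimal ratio can be and which distribution is best. Their bounds were about $0.68$ from below (numerically) and $0.9087$ from above.

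We answer both questions. The supremum of the ratio over all distributions is exactly $e^{-1/e}\approx 0.6922$. For every $\Lambda\ge1$, we determine the exact optimum over budgets that vary by a factor of at most $\Lambda$, and we give the unique distribution that attains it. This optimum is $e^{-1/e}\big(1-\frac{\pi^2+o(1)}{2e\ln^2\Lambda}\big)$ as $\Lambda\to\infty$. We also show that the optimal ratio for any finitely supported distribution is the value of a convex program, and hence can be computed in polynomial time.
\end{abstract}

\section{Introduction}

The greedy algorithm maximizes a monotone submodular function under a cardinality constraint to within a factor of $1-1/e$~\cite{NWF78}. Beating this factor takes exponentially many value queries~\cite{NW78,Von13}, and is NP-hard for coverage functions~\cite{Fei98}. Each of the classic hard instances, however, is built for one particular budget. In an application such as influence maximization~\cite{KKT15}, a single network serves many advertisers with very different budgets. An instance that is bad for the typical advertiser has to be bad at many scales at once.

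Rubinstein and Zhao~\cite{RZ22} introduced \emph{budget-smoothed analysis} to measure this effect. Their main theorem says that, for every distribution of budgets, no efficient algorithm has a better worst-case expected ratio than greedy, up to an arbitrarily small error. That theorem compares algorithms without evaluating the ratio. For the ratio itself they gave a formula for two budgets, a non-convex program for finitely many budgets, and an upper bound of $0.9087$ for all distributions. The largest value they found numerically was $0.6808$. They left open the problem of closing this gap and finding the best distribution, and we know of no later progress on it. This paper solves that problem.

\subsection*{The budget-smoothed analysis model}
\begin{definition}[\cite{RZ22}]\label{def:model}
Let $\cD$ be a probability distribution on $(0,\infty)$ and let $k$ be a positive integer. An adversary who knows $\cD$ and $k$ picks a monotone submodular function $f$. Then $t\sim\cD$ is drawn, and the algorithm $\cA$ must output a set $\cA(f,B)$ of at most $B=\lceil tk\rceil$ elements. With $\OPT(B):=\max_{|S|\le B}f(S)$, the ratio of $\cA$ is
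\[
\cR_{\cA}(\cD(k)):=\inf_f\ \E\left[\frac{f(\cA(f,B))}{\OPT(B)}\right].
\]
\end{definition}

Let $\cR^*(\cD)$ be the limit of the ratio of greedy as $k\to\infty$; Section~\ref{sec:every} gives a formula for it. Let $\cR^*_\Lambda$ be the supremum of $\cR^*(\cD)$ over distributions supported on $[1,\Lambda]$.

\subsection*{Our results}
Question 3 of~\cite{RZ22} asks for the optimal ratio under widely spread budgets, and for the best distribution. We answer it in three parts.

\paragraph{Result 1 (main theorem): The best distribution on every range}
We determine $\cR^*_\Lambda$ for every $\Lambda\ge1$ (Theorem~\ref{thm:main}). The formula involves only an explicit piecewise polynomial and the root of one equation. Exactly one distribution attains the optimum, and we write it down. For $\Lambda>1$ it has atoms at $1$ and $\Lambda$ and a density in between. We also give hard instances on which the optimal ratio is $\cR^*_\Lambda$ at every budget in the range. The value increases strictly from $\cR^*_1=1-1/e$, and
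\[
\cR^*_\Lambda=e^{-1/e}\left(1-\frac{\pi^2}{2e\ln^2\Lambda}+O\Big(\frac1{\ln^3\Lambda}\Big)\right)\qquad(\Lambda\to\infty).
\]

\paragraph{Result 2: The tight bound for all distributions}
Every distribution satisfies $\cR^*(\cD)\le e^{-1/e}$, and this constant is best possible (Theorem~\ref{thm:limit}). Greedy approaches it whenever $\ln t$ has a flat unimodal density. For the log-uniform distribution on $[1,\Lambda]$ the shortfall is $\Theta(1/\ln\Lambda)$. So this distribution is optimal in the limit, but it converges more slowly than the best one.

\paragraph{Result 3: The optimal ratio for a given distribution}
For every $\cD$ we express $\cR^*(\cD)$ as a minimum over concave functions of one variable (Theorem~\ref{thm:every}). For finitely many budgets this is a \emph{convex} program, solvable in polynomial time. When $\cD$ is supported on $[1,\infty)$, greedy achieves at least $\cR^*(\cD)-1/k$ for every $k$.

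\begin{remark*}
Our hardness results hold for randomized algorithms that make $2^{o(n)}$ value queries on a ground set of size $n$. Unless $\mathsf P=\mathsf{NP}$, they also hold for deterministic polynomial-time algorithms on coverage functions.
\end{remark*}

\begin{table}[t]
\centering
\caption{The value of budget smoothing. The last column evaluates Theorem~\ref{thm:main} approximately; no proof uses these decimals. The previous upper bound for all distributions was $0.9087$.}
\medskip
\begin{tabular}{|c|c|c|}
\hline
\textbf{Range $\Lambda$} & \textbf{Log-uniform (numerical, \cite{RZ22})} & \textbf{Best distribution}\\
\hline
$1$ & $0.6321$ & $1-1/e$\\
$10$ & $0.6674$ & $\approx0.669$\\
$600$ & $0.6808$ & $\approx0.683$\\
$\to\infty$ & --- & $e^{-1/e}\approx0.6922$\\
\hline
\end{tabular}
\end{table}

\subsection{Broader discussion}
Each step of greedy can be analyzed against the optimum for any budget. Once we fix which budget is used at which step, the guarantee becomes a nonnegative \emph{linear} function of the optimal values. The true guarantee is a maximum of such functions, which is the source of the convexity in Result 3. It also turns the search for the best distribution into an eigenvalue problem. The hardest instance is a right eigenvector, and the best distribution is the product of the left and right eigenvectors.

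The eigenvector equation reduces to the delay equation $y'(x)=-y(x-\tau)$, where $e^{-\tau}$ is the approximation ratio. This equation has solutions that stay positive forever exactly when $\tau\le1/e$, which explains the constant $e^{-1/e}$. For larger $\tau$ a solution stays positive only for a bounded time, and that time limits the range of budgets that an adversary can cover.

Our results concern cardinality constraints. We do not know whether the same ratios can be achieved under a knapsack constraint with large items.

\subsection{Roadmap}
Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:every} proves Result 3 and reduces the other two results to statements about concave functions. Section~\ref{sec:limit} proves Result 2. Section~\ref{sec:range} proves the main theorem, using facts about the delay equation that are established in Appendix~\ref{app:delay}.

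\subsection{Related work}
The closest work is~\cite{RZ22}. The optimality of greedy for every distribution is their theorem. We also take three ideas from its proof: applying the one-step guarantee for all budgets at once, forming weighted disjoint sums of classic hard instances, and equalizing marginal gains across the summands. We redo that reduction in Section~\ref{sec:every} because we need it in a form that displays the value. The convexity, the exact ratios and the optimal distributions are new. The same authors later applied the model to budget-feasible mechanisms~\cite{RZ23}.

Other explanations for the performance of greedy restrict the function, for example through its curvature~\cite{CC84}, or certify one instance at a time~\cite{BQS21}. Incremental maximization also considers many budgets, but asks for one ordering whose every prefix is good. Bienkowski et al.~\cite{BBB26} recently beat greedy in that setting, with an algorithm that has access to optimal solutions. Our concern is efficient algorithms and the average over budgets.

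Three tools are classical. The convexity argument is in the spirit of Kingman~\cite{Kin61}. Weighting by the product of left and right Perron vectors is the idea of the Friedland--Karlin inequality~\cite{FK75}. The threshold $1/e$ and the comparison with damped sine waves come from the oscillation theory of delay equations~\cite{GL91}. We prove the versions that we need.

\section{Preliminaries}\label{sec:prelim}
A function $f:2^V\to\R_{\ge0}$ is monotone submodular if, for every $j\in V$, the gain $f(S\cup\{j\})-f(S)$ is nonnegative and nonincreasing in $S\subseteq V\setminus\{j\}$. We write $n=|V|$. We may assume that $f(\emptyset)=0$ and $f\not\equiv0$, since subtracting $f(\emptyset)$ can only lower a ratio. The derivative of a concave function always means its right derivative, and $x_+:=\max\{x,0\}$.

Let $X_i$ be the set chosen by greedy in its first $i$ steps, with $X_i=V$ for $i\ge n$. Let $\Delta_i:=f(X_{i+1})-f(X_i)$.

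\begin{lemma}[\cite{NWF78}]\label{lem:step}
The sequence $\Delta_i$ is nonincreasing, and $\OPT(B)\le f(X_i)+B\Delta_i$ for all integers $i,B\ge0$.
\end{lemma}

For NP-hardness we use Feige's theorem in the form given by Feige, Lov\'asz and Tetali.

\begin{theorem}[\cite{Fei98,FLT04}]\label{thm:feige}
For all $C,\eta>0$, given a set system and an integer $\kappa$, it is NP-hard to distinguish between the following cases.
\begin{description}
\item[Yes:] some $\kappa$ sets cover the universe.
\item[No:] for every $1\le x\le C\kappa$, any $x$ sets cover at most a $1-(1-1/\kappa)^x+\eta$ fraction of the universe.
\end{description}
\end{theorem}

\section{The Optimal Ratio for Every Distribution}\label{sec:every}

\begin{definition}
A \emph{profile} is a concave, nondecreasing, eventually constant function $F:[0,\infty)\to[0,\infty)$ with $F(0)=0$ and $0<F'(0)<\infty$. We define
\begin{equation}\label{eq:G}
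G_F(t):=\sup\left\{\int_0^\infty F'(r)\big(1-e^{-x(r)}\big)\,dr\ :\ x\ge0,\ \int_0^\infty x(r)\,dr\le t\right\}
\end{equation}
and
\[
\cR^*(\cD):=\inf_{F}\ \E_{t\sim\cD}\left[\frac{G_F(t)}{F(t)}\right],
\]
where the infimum is over profiles.
\end{definition}

Here $F(t)$ stands for the optimal value at budget $t$, and $G_F(t)$ for the value that an efficient algorithm can secure. Since $1-e^{-x}\le\min\{1,x\}$ and $F'$ is nonincreasing, $G_F\le F$. Also $G_{F(s\,\cdot)}(t)=G_F(st)$ for $s>0$, so rescaling $\cD$ does not change $\cR^*(\cD)$. The next theorem shows that this definition agrees with the one in the introduction.

\begin{theorem}\label{thm:every}
Let $\cD$ be any distribution on $(0,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item For every $k$, $\cR_{\mathrm{greedy}}(\cD(k))\ge\cR^*(\cD)-\E_{t\sim\cD}[\min\{1,1/(tk)\}]$.
\item For every $\eps>0$ there is $\delta>0$ such that, for all sufficiently large $k$, every randomized algorithm $\cA$ with at most $2^{\delta n}$ value queries has $\cR_\cA(\cD(k))\le\cR^*(\cD)+\eps$. Unless $\mathsf P=\mathsf{NP}$, every deterministic polynomial-time algorithm obeys the same bound on coverage functions for infinitely many $k$.
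\item Suppose that $\cD$ gives probability $p_i$ to $t_i$, where $t_1<\dots<t_m$. For $a\in\R^m$, let $F_a$ be the least profile with $F_a(t_i)\ge e^{a_i}$ for all $i$. Then
\begin{equation}\label{eq:program}
\cR^*(\cD)=\min_{a\in\R^m}\ \sum_{i=1}^m p_i\,e^{-a_i}\,G_{F_a}(t_i),
\end{equation}
and the objective is convex. For rational data, $\cR^*(\cD)$ can be computed to within $\eps$ in time polynomial in the input size and $\log(1/\eps)$.
\end{enumerate}
\end{theorem}

The proof rests on a second formula for $G_F$ and on a hardness result for each profile. A \emph{schedule of length $t$} is a bounded measurable function $K:(0,u]\to(0,\infty)$ with $\int_0^uK=t$. Its \emph{payoff} on $F$ is
\[
\int_0^u e^{v-u}F(K(v))\,dv .
\]
Informally, $K(v)$ is the budget whose optimum greedy is compared with at stage $v$. For a profile $F$ with $\lambda_0=F'(0)$, put
\[
K_F(v):=\big|\{r\ge0:F'(r)>\lambda_0e^{-v}\}\big|,\qquad T_F(u):=\int_0^uK_F(v)\,dv,
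\]
where $|\cdot|$ is Lebesgue measure. The function $K_F$ is positive, nondecreasing and bounded on $(0,\infty)$, so $T_F$ is an increasing bijection of $[0,\infty)$.

\begin{lemma}\label{lem:schedule}
Let $F$ be a profile.
\begin{enumerate}[label=(\alph*)]
\item Let $g$ be concave and Lipschitz, with $g(0)=0$ and $F(r)\le g(s)+rg'(s)$ for all $r,s\ge0$. Then $g(t)$ is at least the payoff on $F$ of every schedule of length $t$.
\item If $t=T_F(u)$ and $\lambda=\lambda_0e^{-u}$, then $G_F'(t)=\lambda$ and
\begin{equation}\label{eq:water}
G_F(t)=\lambda_0\int_0^ue^{-v}K_F(v)\,dv=F(K_F(u))-\lambda K_F(u).
\end{equation}
In particular, $G_F$ is increasing and concave.
\item $G_F(t)$ is the maximum payoff on $F$ of a schedule of length $t$, and a restriction of $K_F$ attains it. In particular, $F\le\tilde F$ implies $G_F\le G_{\tilde F}$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:hard}
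Let $F$ be a profile, $0<t_-<t_+$ and $\eps>0$. Consider the bound
\begin{equation}\label{eq:hard}
\E\left[\frac{f(\cA(f,\lceil tk\rceil))}{\OPT(\lceil tk\rceil)}\right]\le\frac{G_F(t)}{F(t)}+\eps\qquad\text{for all }t\in[t_-,t_+].
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item There is $\delta>0$ such that, for all sufficiently large $k$, some random monotone submodular $f$ on $n=\Theta(k)$ elements satisfies~\eqref{eq:hard} for every randomized $\cA$ with at most $2^{\delta n}$ value queries.
\item Unless $\mathsf P=\mathsf{NP}$, for every deterministic polynomial-time $\cA$ and infinitely many $k$, some coverage function $f$ satisfies~\eqref{eq:hard}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
(i) Given $f$, let $g$ be the piecewise linear interpolation of $i\mapsto f(X_i)$, and let $F(r):=\min_{0\le i\le n}(f(X_i)+r\Delta_i)$. By Lemma~\ref{lem:step}, $F$ is a profile, $\OPT(B)\le F(B)$ for integers $B$, and $g$ satisfies the hypothesis of Lemma~\ref{lem:schedule}(a). Parts (a) and (c) of that lemma give $g\ge G_F$. For $B=\lceil tk\rceil$, concavity of $F$ gives
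\[
\frac{f(X_B)}{\OPT(B)}\ge\frac{G_F(tk)}{F(B)}\ge\frac{tk}{B}\cdot\frac{G_F(tk)}{F(tk)}\ge\frac{G_F(tk)}{F(tk)}-\frac1B .
\]
Take expectations, and note that $F(k\,\cdot)$ is a profile.

(ii) Choose $F$ within $\eps/3$ of the infimum, and an interval $[t_-,t_+]$ of mass at least $1-\eps/3$. Apply Theorem~\ref{thm:hard} with error $\eps/3$.

(iii) Since $F_a(t_i)\ge e^{a_i}$, the objective is always at least $\cR^*(\cD)$. Conversely, given a profile $F$, scale it so that $F(t_1)=1$ and put $a_i=\ln F(t_i)$. Then $F_a\le F$, so the objective is at most $\E[G_F/F]$. Such points $a$ lie in the compact set
\[
a_1=0,\qquad 0\le a_{i+1}-a_i\le\ln(t_{i+1}/t_i)\quad(1\le i<m).
\]

The profile $F_a$ is piecewise linear. Its breakpoints are budgets $t_j$ at which $F_a(t_j)=e^{a_j}$, and $K_{F_a}$ takes its values among these breakpoints. By Lemma~\ref{lem:schedule}(c),
\[
e^{-a_i}G_{F_a}(t_i)=\max_K\ \sum_{j=1}^m e^{a_j-a_i}\int_{K^{-1}(t_j)}e^{v-u}\,dv,
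\]
where $K$ ranges over schedules of length $t_i$ with values in $\{t_1,\dots,t_m\}$. This is a maximum of convex functions of $a$, so it is convex and continuous. This proves~\eqref{eq:program}.

The display also shows that the logarithm of the objective is $2$-Lipschitz in the sup norm. On the compact set above we have $F_a(r)\le e^{a_i}(1+r/t_i)$, so the objective is at most $2$ there. This set is a box in the variables $a_{i+1}-a_i$, and~\eqref{eq:water} evaluates the objective to any precision in polynomial time. The ellipsoid method~\cite{GLS88} therefore applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:schedule}}
(a) Let $T(v)=\int_0^vK$ and $\gamma=g\circ T$. Then $\gamma$ is Lipschitz, and for almost every $v$,
\[
\gamma(v)+\gamma'(v)=g(T(v))+K(v)\,g'(T(v))\ge F(K(v)).
\]
Multiply by $e^{v-u}$ and integrate over $(0,u]$.

(b) For $\lambda>0$ let $\Phi_\lambda(p):=\max_{x\ge0}\big(p(1-e^{-x})-\lambda x\big)$. The maximizer is $x=(\ln(p/\lambda))_+$. For every $t$ and $\lambda$, the definition~\eqref{eq:G} gives
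\begin{equation}\label{eq:lagrange}
G_F(t)\le\lambda t+\int_0^\infty\Phi_\lambda(F'(r))\,dr .
\end{equation}
Now take $t=T_F(u)$ and $\lambda=\lambda_0e^{-u}$. The pointwise maximizer $x(r)=(\ln(F'(r)/\lambda))_+$ is the measure of $\{v\in(0,u):F'(r)>\lambda_0e^{-v}\}$, so $\int x=t$ by Fubini's theorem. Hence $x$ is optimal in~\eqref{eq:G}, equality holds in~\eqref{eq:lagrange}, and
\[
G_F(t)=\int_0^\infty(F'(r)-\lambda)_+\,dr=\max_{r\ge0}\,(F(r)-\lambda r).
\]
The maximum is attained at $r=K_F(u)$. Integrating $(F'-\lambda)_+$ by level sets gives the other expression in~\eqref{eq:water}. Substituting $s=T_F(v)$ in that expression gives $G_F(t)=\int_0^t\lambda_0e^{-T_F^{-1}(s)}ds$, so $G_F'(t)=\lambda$.

(c) The last display shows that $g=G_F$ satisfies the hypothesis of (a). By~\eqref{eq:water}, the inequality in the proof of (a) is an equality when $K=K_F$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}
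\subsubsection*{Construction of hard instances}
Take a large integer $q$ and a small $\eta>0$. Let $h=1/q$ and $\kappa=\lfloor hk\rfloor$. Choose $N$ so that $F$ is constant on $[Nh,\infty)$, and put $\alpha_j=F(jh)-F((j-1)h)$. We will use monotone submodular functions $f_1,\dots,f_N$ on disjoint sets $V_1,\dots,V_N$, each of which has a $\kappa$-element set of value at least $1-\eta$. Let
\[
f(S):=\sum_{j=1}^N\alpha_jf_j(S_j),\qquad S_j:=S\cap V_j .
\]
Call $S$ \emph{typical} if $f_j(S_j)\le1-e^{-|S_j|/\kappa}+\eta$ for all $j$.

Let $t\in[t_-,t_+]$ and $B=\lceil tk\rceil$. Taking the good sets in the first $\min\{N,\lfloor t/h\rfloor\}$ blocks gives
\[
\OPT(B)\ge(1-\eta)F(h\lfloor t/h\rfloor)\ge(1-\eta)(1-h/t)F(t).
\]
Let $S$ be typical with $|S|\le B$. Use $x(r)=|S_j|/\kappa$ on $[(j-1)h,jh)$ in~\eqref{eq:G}, and then the concavity of $G_F$:
\[
f(S)\le G_F(hB/\kappa)+\eta F(Nh)\le\frac{hB}{\kappa t}\,G_F(t)+\eta F(Nh).
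\]
As $k\to\infty$, $hB/(\kappa t)\to1$ uniformly on $[t_-,t_+]$. We can therefore fix $q$ and $\eta$ so that, for large $k$, every such $S$ has ratio at most $G_F(t)/F(t)+\eps/2$. It remains to force the output to be typical.

\subsubsection*{Value queries}
We hide a random set in each block, as in~\cite{NW78,Von13}. Let $C=2e\ln(1/\eta)/\eta$ and $|V_j|=\lceil C\kappa\rceil$. Let $H_j$ be a uniformly random $\kappa$-element subset of $V_j$. Define $\chi(x)=e^{-x}$ on $[0,\eta]$ and $\chi(x)=e^{-\eta}(1+\eta-x)$ on $[\eta,1]$. This function is positive, decreasing, convex and at most $e^{-x}$. Put
\[
f_j(S_j):=\min\Big\{1-\eta,\ 1-e^{-|S_j\setminus H_j|/\kappa}\,\chi\big(|S_j\cap H_j|/\kappa\big)\Big\}.
\]
The second term has nonnegative, nonincreasing marginal gains, and truncation at a constant preserves this. Also $f_j(H_j)=1-\eta$.

If $|S_j\cap H_j|\le\eta\kappa$ or $|S_j|\ge\kappa\ln(1/\eta)$, then $f_j(S_j)=\min\{1-\eta,1-e^{-|S_j|/\kappa}\}$. Call this value $f_j^0(S_j)$; it does not depend on $H_j$. For a fixed $S$ and $p=\lceil\eta\kappa\rceil$, the probability that neither condition holds is at most
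\[
\binom{\lfloor\kappa\ln(1/\eta)\rfloor}{p}C^{-p}\le\Big(\frac{e\ln(1/\eta)}{\eta C}\Big)^p\le2^{-\eta\kappa}.
\]
Choose $\delta$ so that $\delta n\le\eta\kappa/2$ for large $k$. Fix the budget and the coins of $\cA$, run it on $\sum_j\alpha_jf_j^0$, and count its output as one more query. With probability at least $1-N(2^{\delta n}+1)2^{-\eta\kappa}=1-o(1)$, every $f_j$ agrees with $f_j^0$ on all these queries. In that case the run on $f$ is identical and its output is typical. This proves (a).

\subsubsection*{Coverage functions}
Take an instance from Theorem~\ref{thm:feige} with parameters $C=qt_++1$ and $\eta/2$, and set $k=q\kappa$. Let the $f_j$ be disjoint copies of its coverage function, scaled so that the universe has weight $1$. Round the constants $\alpha_j$ to rationals with a relative error small enough to change every ratio by less than $\eps/2$. After duplicating points, $f$ is then a multiple of an unweighted coverage function.

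Run $\cA$ on $f$ for every budget $B\le C\kappa$. Answer Yes if, in some output and some copy, the $x\ge1$ chosen sets cover more than a $1-(1-1/\kappa)^x+\eta/2$ fraction. This test runs in polynomial time and never accepts a No instance. Instances with bounded $\kappa$ can be decided by exhaustive search. So unless $\mathsf P=\mathsf{NP}$, the test rejects Yes instances with arbitrarily large $\kappa$. Since $(1-1/\kappa)^x\ge e^{-x/\kappa}-1/\kappa$, all outputs on such an instance are typical once $\kappa\ge2/\eta$. This proves (b). \qed

\section{A Tight Bound for All Distributions}\label{sec:limit}

\begin{theorem}\label{thm:limit}
We have $\sup_\cD\cR^*(\cD)=e^{-1/e}$. More precisely:
\begin{enumerate}[label=(\roman*)]
\item $\cR^*(\cD)\le e^{-1/e}$ for every $\cD$.
\item If $\ln t$ has a unimodal density bounded by $\sigma$, then $\cR^*(\cD)\ge e^{-1/e-\sigma/2}$.
\item If $\ln t$ is uniform on $[0,\ln\Lambda]$, then
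\[
e^{-1/e}\Big(1-\frac1{2\ln\Lambda}\Big)\le\cR^*(\cD)\le e^{-1/e}\Big(1-\frac{1-1/\Lambda}{20\ln\Lambda}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The first sentence follows from (i) and (ii). We prove the upper bounds first.

\subsubsection*{A profile that is hard at every scale}
Let $\gamma=1-1/e$, $v_0=\ln(1/\gamma)$ and $s_0=v_0-1/e\approx0.0908$. For $M\ge e$, consider the profile $F(r)=\min\{r,r^\gamma,M^\gamma\}$. We have $K_F(v)=1$ for $v\le v_0$, and $K_F(v)=\min\{M,e^{e(v-v_0)}\}$ afterwards. Thus $T_F=v_0+(K_F-1)/e$ from $v_0$ until $K_F$ reaches $M$.

For $t\in[1,M/e]$, the solution of $T_F(u)=t$ therefore has $K_F(u)=e(t-s_0)$. By~\eqref{eq:water}, $G_F(t)=(1-\gamma)K_F(u)^\gamma$, so
\[
\frac{G_F(t)}{F(t)}=e^{-1/e}\Big(1-\frac{s_0}t\Big)^\gamma<e^{-1/e}.
\]
After rescaling $\cD$ and taking $M$ large, the interval $[1,M/e]$ has mass arbitrarily close to $1$. This proves (i). For the upper bound in (iii), take $M=e\Lambda$ and use
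\[
(1-s_0/t)^\gamma\le1-\gamma s_0/t,\qquad\gamma s_0>1/20,\qquad\E[1/t]=(1-1/\Lambda)/\ln\Lambda .
\]

\subsubsection*{A schedule that is good on average}
Let $F$ be any profile. The schedule $K(v)=te^{1-e(u-v)}$ on $(0,u]$ has length less than $t$. Apply Lemma~\ref{lem:schedule} and let $u\to\infty$. If $Z$ is exponential with mean $1$, we get
\[
G_F(t)\ge\int_0^\infty e^{-w}F(te^{1-ew})\,dw=\E\big[e^{\gamma Z-1}F(te^{1-Z})\big].
\]
Put $\psi(x)=\ln F(e^x)$, which is nondecreasing and $1$-Lipschitz. Put $Y=1-Z$, so that $\E[Y]=0$ and $\E[Y^2]=1$. Jensen's inequality gives
\begin{equation}\label{eq:walk}
\ln\frac{G_F(e^x)}{F(e^x)}\ge-\frac1e+\E[\psi(x+Y)-\psi(x)].
\end{equation}

For any interval $[x_0,x_1]$ and any real $y$,
\[
\int_{x_0}^{x_1}\big(\psi(x+y)-\psi(x)\big)dx=\int_0^y\big(\psi(x_1+s)-\psi(x_0+s)\big)ds\ge y\big(\psi(x_1)-\psi(x_0)\big)-\frac{y^2}2 .
\]
Here we used $\int_0^y(\psi(x_1+s)-\psi(x_1))\,ds\ge0$ and $\int_0^y(\psi(x_0+s)-\psi(x_0))\,ds\le y^2/2$, both of which hold for either sign of $y$. So the last term of~\eqref{eq:walk} has integral at least $-1/2$ over every bounded interval.

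A unimodal density $p\le\sigma$ equals $\int_0^\sigma\mathbf 1[p>s]\,ds$, and each of these level sets is a bounded interval or empty. Hence $\E_{t\sim\cD}[\ln(G_F(t)/F(t))]\ge-1/e-\sigma/2$. Jensen's inequality now gives (ii), and $\sigma=1/\ln\Lambda$ gives the lower bound in (iii).
\end{proof}

\section{The Best Distribution on Every Range}\label{sec:range}

We parametrize the answer by $\tau\in(1/e,\tau_1]$, where $\tau_1=\ln\frac e{e-1}$. Let
\[
y(x):=1+\sum_{j\ge1}\frac{(-1)^j}{j!}\big(x-(j-1)\tau\big)_+^j .
\]
The sum is finite for each $x$. This is the continuous function with $y(x)=1$ for $x\le0$ and $y'(x)=-y(x-\tau)$ for $x>0$. Define
\[
J(x):=\int_0^\tau e^{-w}\,\frac{y(x-w)}{y(x)}\,dw,\qquad
\Psi(x):=(1-e^{-\tau})\exp\Big(\frac{y(x+\tau)}{y(x)}\Big)+J(x).
\]
Let $\xi=\xi(\tau)$ be the smallest nonnegative solution of $\Psi(x)=1$, which exists by Lemma~\ref{lem:delay} below. Put $\Lambda(\tau):=1/y(\xi)$.

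\begin{theorem}\label{thm:main}
The map $\tau\mapsto\Lambda(\tau)$ is a decreasing bijection from $(1/e,\tau_1]$ onto $[1,\infty)$. For $\Lambda=\Lambda(\tau)$,
\[
\cR^*_\Lambda=e^{-\tau}.
\]
Moreover, let $\beta=\Lambda\,y(\xi+\tau)$ and $K(v)=\Lambda\,y(\min\{\xi,\beta+\xi-v\})$. Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item The profile $F^*(r)=\int_0^\infty e^{-v}\min\{r,K(v)\}\,dv$ satisfies $G_{F^*}(t)=e^{-\tau}F^*(t)$ for all $t\in[1,\Lambda]$.
\item Exactly one distribution $\cD_\Lambda$ on $[1,\Lambda]$ has $\cR^*(\cD_\Lambda)=e^{-\tau}$. It is the law of $K(v)$, where $v\in[0,\beta+\xi+\tau]$ has density proportional to $e^v\,\tilde y(v-\beta-\tau)\,F^*(K(v))$ and
\[
\tilde y(x):=\begin{cases}1&x<0,\\ y(x)-(1-e^{-\beta})\,y(x-\tau)&x\ge0.\end{cases}
\]
\item As $\Lambda\to\infty$, $\displaystyle\cR^*_\Lambda=e^{-1/e}\Big(1-\frac{\pi^2}{2e\ln^2\Lambda}+O(\ln^{-3}\Lambda)\Big)$.
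\end{enumerate}
\end{theorem}

We need the following facts about $y$, which are proved in Appendix~\ref{app:delay}.

\begin{lemma}\label{lem:delay}
Let $\tau\in(1/e,\tau_1]$.
\begin{enumerate}[label=(\alph*)]
\item The function $y$ has a first zero $z>\tau$, and $J$ is nondecreasing on $[0,z)$.
\item The equation $\Psi(x)=1$ has exactly one solution $\xi$ in $[0,z-\tau]$, and $\xi<z-\tau$. We have $\xi=0$ if and only if $\tau=\tau_1$. The function $\Lambda(\tau)$ is continuous.
\item As $\tau\downarrow1/e$, $\ln\Lambda(\tau)=\pi/\sqrt{2(e\tau-1)}+O(1)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
If $\tau=\tau_1$, then $\Lambda=1$, $K\equiv1$ and $F^*(r)=\min\{r,1\}$, so $G_{F^*}(1)=1-1/e$. The constant schedule gives $G_F(1)\ge(1-1/e)F(1)$ for every profile $F$. This settles that case, so assume that $\tau<\tau_1$. Write
\[
c=e^{-\tau},\qquad b=1-e^{-\beta},\qquad U=\beta+\xi+\tau .
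\]
By Lemma~\ref{lem:delay}, $\xi>0$ and $0<\beta<1$. The equation $\Psi(\xi)=1$ reads $(1-c)e^\beta+J(\xi)=1$, or equivalently
\begin{equation}\label{eq:boundary}
c=b+(1-b)J(\xi).
\end{equation}

\subsubsection*{The hard profile has a constant ratio}
The function $K$ equals $1$ on $[0,\beta]$ and $\Lambda$ on $[\beta+\xi,\infty)$. On $[\beta,\beta+\xi]$ it has a continuous derivative with values in $(0,\Lambda]$. Consequently, the slope of $F^*$ is $1$ on $[0,1)$, is $e^{-v}$ at $K(v)$ for $\beta\le v<\beta+\xi$, and is $0$ on $[\Lambda,\infty)$. So $F^*$ is a profile and $K_{F^*}=K$.

Let $T=T_{F^*}$. We have $T(v)=\Lambda\,y(U-v)$ for $v\in[\beta,U]$, because both sides equal $\beta$ at $v=\beta$ and both have derivative $K(v)$. Hence
\begin{equation}\label{eq:shift}
T(v+\tau)=K(v)\qquad\text{for }v\in[\beta,\beta+\xi].
\end{equation}
In particular, $u:=T^{-1}$ maps $[1,\Lambda]$ onto $[\beta+\tau,U]$.

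By Lemma~\ref{lem:schedule}(b) and~\eqref{eq:shift}, the slope of $G_{F^*}$ at $K(v)$ is $e^{-v-\tau}$. Thus $G_{F^*}'=c\,(F^*)'$ on $[1,\Lambda)$. By~\eqref{eq:water} and~\eqref{eq:boundary},
\[
G_{F^*}(1)=\int_0^{\beta+\tau}e^{-v}K(v)\,dv=b+(1-b)J(\xi)=c=cF^*(1).
\]
This proves (i), and therefore $\cR^*_\Lambda\le c$.

\subsubsection*{A linear operator and its left eigenvector}
For a bounded measurable function $\varphi$ on $[1,\Lambda]$, define
\[
(Q\varphi)(t):=\int_0^{u(t)}e^{v-u(t)}\varphi(K(v))\,dv\qquad(1\le t\le\Lambda).
\]
By Lemma~\ref{lem:schedule}(c) and part (i),
\begin{equation}\label{eq:right}
G_F\ge QF\quad\text{for every profile }F,\qquad\text{and}\qquad QF^*=cF^*.
\end{equation}
Let $\omega$ be the image under $K$ of the measure $e^v\tilde y(v-\beta-\tau)\,dv$ on $[0,U]$.

\begin{claim}\label{claim:left}
The function $\tilde y$ is positive on $(-\infty,\xi]$, and $\int Q\varphi\,d\omega=c\int\varphi\,d\omega$ for every bounded measurable $\varphi$.
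\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:left}]
We have $\tilde y=y+by'$ away from $0$. Also $\tilde y$ is continuous on $[0,\infty)$, $\tilde y(0)=1-b$, and $\tilde y'(x)=-\tilde y(x-\tau)$ for $x>0$, $x\ne\tau$. Integration by parts gives
\[
\int_0^\tau e^{-w}y'(x-w)\,dw=y(x)-c\,y(x-\tau)-y(x)J(x).
\]
Therefore, for $0\le x\le\xi$,
\begin{equation}\label{eq:adjoint}
c\,\tilde y(x)-\int_0^\tau e^{-w}\tilde y(x-w)\,dw=y(x)\big(c-b-(1-b)J(x)\big).
\end{equation}
By~\eqref{eq:boundary} and the monotonicity of $J$, the right side is nonnegative, and it vanishes at $x=\xi$. At a first zero of $\tilde y$ in $[0,\xi]$, the left side would be negative. So $\tilde y$ is positive on $(-\infty,\xi]$.

Let $\mu$ be the image of $e^{-u(t)}\omega(dt)$ under $t\mapsto u(t)-\beta-\tau$. By~\eqref{eq:shift}, $\mu$ is a measure on $[0,\xi]$ with three parts:
\begin{itemize}
\item an atom at $0$ of mass $e^{-\beta-\tau}(e^\beta-1)=cb$;
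\item the density $c\,\tilde y(x-\tau)=-c\,\tilde y'(x)$ on $(0,\xi)$;
\item an atom at $\xi$ of mass $\int_0^\tau e^{-w}\tilde y(\xi-w)\,dw$, which equals $c\,\tilde y(\xi)$ by~\eqref{eq:adjoint}.
\end{itemize}
Hence $\mu((x,\xi])=c\,\tilde y(x)$ for every $x<\xi$, including negative $x$. By Fubini's theorem,
\[
\int Q\varphi\,d\omega=\int_0^Ue^v\varphi(K(v))\,\mu\big((v-\beta-\tau,\xi]\big)\,dv=c\int\varphi\,d\omega.\qedhere
\]
\end{proof}

\subsubsection*{The distribution $\cD_\Lambda$ is optimal}
By definition, $\cD_\Lambda$ is proportional to $F^*(t)\,\omega(dt)$. Let
\[
P\varphi:=\frac{Q(F^*\varphi)}{cF^*}.
\]
By~\eqref{eq:right}, $P$ is the transition operator of a Markov chain on $[1,\Lambda]$. By Claim~\ref{claim:left}, $\cD_\Lambda$ is stationary for this chain.

Given any profile $F$, put $\varphi=\ln(F/F^*)$ on $[1,\Lambda]$. By~\eqref{eq:right} and Jensen's inequality,
\[
\frac{G_F}{F}\ge\frac{QF}F=c\,e^{-\varphi}P(e^\varphi)\ge c\,e^{P\varphi-\varphi}\ge c\,(1+P\varphi-\varphi).
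\]
By stationarity, the right side has mean $c$ under $\cD_\Lambda$. Hence $\cR^*(\cD_\Lambda)=\cR^*_\Lambda=c$.

\subsubsection*{No other distribution is optimal}
Suppose that $\cD$ is supported on $[1,\Lambda]$ and $\cR^*(\cD)=c$. Take a polynomial $\varphi$ on $[1,\Lambda]$. Extend it by $\varphi(r)=r\varphi(1)$ for $r\le1$ and by $\varphi(r)=\varphi(\Lambda)$ for $r\ge\Lambda$. The slope of $F^*$ drops strictly at $1$ and at $\Lambda$, and $(F^*)''\le-e^{-U}/\Lambda$ in between. So $F^*+\eps\varphi$ is a profile whenever $|\eps|$ is small.

Fix $t\in[1,\Lambda]$ and apply~\eqref{eq:lagrange} with $\lambda=e^{-u(t)}\ge e^{-U}$. For $\eps=0$ it is an equality. The derivative $\Phi_\lambda'(p)=(1-\lambda/p)_+$ is $(1/\lambda)$-Lipschitz, and for $r<\Lambda$,
\[
\Phi'_\lambda\big((F^*)'(r)\big)=\int_0^{u(t)}e^{v-u(t)}\,\mathbf 1[r<K(v)]\,dv .
\]
It follows that, uniformly in $t$,
\[
G_{F^*+\eps\varphi}(t)\le cF^*(t)+\eps\int_0^\Lambda\varphi'(r)\,\Phi'_\lambda\big((F^*)'(r)\big)\,dr+O(\eps^2)=cF^*(t)+\eps\,(Q\varphi)(t)+O(\eps^2).
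\]
Dividing by $F^*+\eps\varphi$ and averaging, we get
\[
c=\cR^*(\cD)\le c+\eps\int\frac{Q\varphi-c\varphi}{F^*}\,d\cD+O(\eps^2).
\]
This holds for both signs of $\eps$, so the integral vanishes. By uniform approximation, it vanishes for every continuous $\varphi$. Replacing $\varphi$ by $F^*\varphi$ shows that $\cD$ is stationary for $P$.

From every state, the chain moves to $1$ with probability at least $(e^\beta-1)e^{-U}/(cF^*(\Lambda))>0$. One step is therefore a strict contraction in total variation, and the stationary distribution is unique. Thus $\cD=\cD_\Lambda$, which proves (ii).

\subsubsection*{Covering every range}
By Lemma~\ref{lem:delay}, $\Lambda(\tau)$ is continuous, equals $1$ at $\tau_1$, and tends to infinity as $\tau\downarrow1/e$. It is injective because $\cR^*_{\Lambda(\tau)}=e^{-\tau}$. So it is a decreasing bijection onto $[1,\infty)$. Finally, inverting Lemma~\ref{lem:delay}(c) gives
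\[
\tau=\frac1e+\frac{\pi^2}{2e\ln^2\Lambda}+O(\ln^{-3}\Lambda),
\]
which proves (iii). \qed

\appendix
\section{Analysis of the Delay Equation}\label{app:delay}

We prove Lemma~\ref{lem:delay} with the help of a comparison principle. Throughout, $c=e^{-\tau}$.

\begin{lemma}\label{lem:compare}
Let $p$ and $q$ be continuous on $[-\tau,X)$, with $p'(x)=-p(x-\tau)$ and $q'(x)=-q(x-\tau)$ on $(0,X)$. Suppose that $q>0$ on $(-\tau,X)$. If $p/q$ is nonincreasing on $(-\tau,0]$, then it is nonincreasing on $(-\tau,X)$.
\end{lemma}
\begin{proof}
For $0<x<X$, the ratio $H=p/q$ satisfies
\[
H'(x)=\frac{q(x-\tau)}{q(x)}\big(H(x)-H(x-\tau)\big).
\]
Suppose that $H$ is nonincreasing on $(-\tau,j\tau]$, where $j\ge0$ and $j\tau<X$. For $x<X$ in $(j\tau,(j+1)\tau]$, we have $H(x-\tau)\ge H(j\tau)$. Thus $D=H-H(j\tau)$ satisfies $D'(x)\le\frac{q(x-\tau)}{q(x)}D(x)$ and $D(j\tau)=0$. Gr\"onwall's inequality gives $D\le0$. So $H(x)\le H(x-\tau)$ and $H'(x)\le0$, which completes the induction on $j$.
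\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delay}]
Let $z$ be the first zero of $y$, with $z=\infty$ if there is none. Since $y(x)=1-x$ on $[0,\tau]$, we have $z>\tau$.

\subsubsection*{Comparison with a damped sine wave}
For $w\in[0,\tau]$, apply Lemma~\ref{lem:compare} with $p=y(\cdot+w)$ and $q=y$. It shows that $y(x-w)/y(x)$ is nondecreasing on $[0,z)$, and hence so is $J$.

The function $\theta\mapsto\frac{\theta}{\sin\theta}e^{-\theta\cot\theta}$ increases from $1/e$ to $\pi/2$ on $(0,\pi/2)$. Choose $\theta$ at which it equals $\tau$, and put
\[
S(x):=e^{-(\theta\cot\theta)x/\tau}\sin(\theta x/\tau),\qquad\ell:=\pi\tau/\theta>2\tau .
\]
The number $\zeta=(-\theta\cot\theta+i\theta)/\tau$ satisfies $\zeta=-e^{-\zeta\tau}$, and $S(x)=\operatorname{Im}e^{\zeta x}$. So $S'(x)=-S(x-\tau)$ for all $x$. The function $S$ is positive on $(0,\ell)$, increasing on $[0,\tau]$ and decreasing on $[\tau,2\tau]$. By Lemma~\ref{lem:compare},
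\begin{equation}\label{eq:sandwich}
\frac{y(x)}{S(x+\tau)}\ \text{ is nonincreasing on }(-\tau,\ell-\tau),\qquad
\frac{S(x+2\tau)}{y(x)}\ \text{ is nonincreasing on }(-\tau,z).
\end{equation}
Neither ratio can tend to $+\infty$ at its right endpoint, so $\ell-2\tau\le z\le\ell-\tau$. This proves (a).

\subsubsection*{The root of $\Psi=1$}
We have $\Psi(0)=(1-c)(ec+1)=1+c(e-1-ec)\le1$, with equality only for $\tau=\tau_1$. For $x\ge0$,
\begin{equation}\label{eq:integral}
\int_0^\tau y(x-w)\,dw=y(x)-y(x+\tau).
\end{equation}
At $x=z-\tau$ this gives $J(x)>c$, so $\Psi(z-\tau)>1$.

On $[0,z-\tau]$, write $r(x)=y(x-\tau)/y(x)>0$ and $s(x)=y(x+\tau)/y(x)$. Direct differentiation gives
\[
s'=rs-1,\qquad J'=1-J+r(J-c).
\]
At any solution of $\Psi=1$ we have $s>0$ and $1-J=(1-c)e^s$. Hence, at such a point,
\[
\Psi'=(1-c)e^s(rs-1)+1-J+r(J-c)=r(1-c)\big(1-(1-s)e^s\big)>0 .
\]
So there is exactly one solution $\xi$, with $\Psi<1$ on $[0,\xi)$ and $\Psi>1$ on $(\xi,z-\tau]$.

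For continuity, fix $\tau$ and a small $\eps>0$. Then $y>0$ on $[0,\xi+\eps+\tau]$, $\Psi(\xi+\eps)>1$, and $\Psi(\xi-\eps)<1$ if $\xi>0$. The function $y$ is jointly continuous in $(\tau,x)$, so these inequalities persist when $\tau$ changes slightly. The root then moves by less than $\eps$. Thus $\xi(\tau)$ and $\Lambda(\tau)$ are continuous, which proves (b).

\subsubsection*{Asymptotics}
Let $\tau\downarrow1/e$. Then $\theta\to0$ and $e\tau=1+\theta^2/2+O(\theta^4)$. The function
\[
\nu(x):=-\frac{S'(x)}{S(x)}=\frac\theta\tau\big(\cot\theta-\cot(\theta x/\tau)\big)
\]
increases on $(0,\ell)$, and $\nu(\ell-d)\to e+1/d$ for each fixed $d>0$. By~\eqref{eq:sandwich},
\[
\nu(x+\tau)\le-\frac{y'(x)}{y(x)}\le\nu(x+2\tau)\qquad(0<x<\ell-2\tau).
\]
By taking a constant $C$ large and then $\theta$ small, we can therefore make $-y'/y$ as close to $e$ as we wish on $[\ell-C-\tau,\ell-C+\tau]$. This makes $\Psi(\ell-C)$ as close as we wish to
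\[
(1-e^{-1/e})\,e^{1/e}+\int_0^{1/e}e^{(e-1)w}\,dw=e^{1/e}-1+\frac{e^{1-1/e}-1}{e-1}<0.96 .
\]
Hence, for a fixed $C$ and all small $\theta$, we have $\ell-C<\xi<z-\tau\le\ell-2\tau$.

The function $y$ is nonincreasing up to $z$. By~\eqref{eq:sandwich},
\[
y(\xi)\le y(\ell-C)\le\frac{S(\ell-C+\tau)}{S(\tau)} .
\]
By~\eqref{eq:integral} and~\eqref{eq:sandwich},
\[
y(\xi)\ge\frac\tau2\,y(\xi-\tau/2)\ge\frac\tau2\,y(\ell-5\tau/2)\ge\frac\tau2\cdot\frac{S(\ell-\tau/2)}{S(2\tau)} .
\]
Both $S(\tau)$ and $S(2\tau)$ are $\Theta(\theta)$. For $d$ in a compact subset of $(0,\infty)$, $S(\ell-d)=\Theta(\theta e^{-\pi\cot\theta})$. So $y(\xi)=\Theta(e^{-\pi\cot\theta})$, and
\[
\ln\Lambda(\tau)=\pi\cot\theta+O(1)=\frac{\pi}{\sqrt{2(e\tau-1)}}+O(1).
\]
This proves (c).
\end{proof}

\end{document}
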